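\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\MM{\mathcal{M}}
\newcommand\flr[1]{\left\lfloor #1\right\rfloor}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[Small zeros and P\'olya frequency sequences]{Small zeros of polynomials interpolating P\'olya frequency sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{P\'olya frequency sequences, total positivity, reciprocity, real-rooted polynomials}
\subjclass[2020]{Primary: 30C15; Secondary: 05A15, 15B48, 26C10}

\begin{document}

\begin{abstract}
  If the values of a polynomial of odd degree at the nonnegative integers form a
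  P\'olya frequency sequence, then the polynomial has a zero in \( [-1,0] \).
  Vishnyakova recently conjectured that in even degree there is still a zero of
  bounded modulus. We disprove this conjecture and show that in even degree
  \( n \) the optimal bound has order \( \log n \). Both estimates come from
  studying the sequence together with its extension to negative indices. We also
  disprove a conjecture of Vishnyakova on gaps between real zeros, and prove her
  conjecture on powers of a linear polynomial.
\end{abstract}

\maketitle

\section{Introduction}

A sequence \( (a_k)_{k\ge0} \) of real numbers is called a \emph{P\'olya
frequency sequence}, or a \emph{totally positive sequence}, if every minor of the
matrix \( (a_{j-i})_{i,j\ge0} \) is nonnegative, where \( a_k=0 \) for \( k<0 \).
Many of the examples that arise in combinatorics consist of the values of a
polynomial, the simplest being \( k^n \) and \( \binom{n+k}{n} \). A general
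reference is the memoir of Brenti \cite{Brenti}.

For a real polynomial \( P \) of degree \( n \), write
\begin{equation}\label{eq:G}
  G_P(x)=\sum_{k\ge0}P(k)x^k=\frac{h_P(x)}{(1-x)^{n+1}},
\end{equation}
so that \( h_P \) is a polynomial of degree at most \( n \). Let \( U_n \) be the
set of real polynomials \( P \) of degree \( n \) such that \( (P(k))_{k\ge0} \)
is a P\'olya frequency sequence. By the theorem of Aissen, Edrei, Schoenberg, and
Whitney \cite{AESW}, we have \( P\in U_n \) if and only if \( h_P \) has
nonnegative coefficients and only real zeros. For example, the Ehrhart polynomial
of an \( n \)-dimensional lattice polytope belongs to \( U_n \) exactly when its
\( h^* \)-polynomial is real-rooted.

\medskip

Several sufficient conditions for \( P\in U_n \) are known. A theorem of Brenti
\cite{Brenti} (see also \cite[Theorem~B]{Vish}) contains the following special
case: if the leading coefficient of \( P \) is positive and all zeros of \( P \)
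lie in \( [-1,0] \), then \( P\in U_n \). Wagner \cite{Wagner} proved that
\( U_mU_n\subseteq U_{m+n} \). Large dilations \( P(rz) \) were studied by Brenti
and Welker \cite{BW} and by Beck and Stapledon \cite{BS}. On the other hand,
Br\"and\'en, Ferroni, and Jochemko \cite{BFJ} showed that passing to a large power
of \( P \) need not produce a P\'olya frequency sequence.

Recently Vishnyakova \cite{Vish} asked, in the converse direction, what the
condition \( P\in U_n \) forces on the zeros of \( P \). Define
\[
  r_n=\sup_{P\in U_n}\ \min\{|z| : P(z)=0\}.
\]
She showed that for odd \( n \) every \( P\in U_n \) has a zero in \( [-1,0] \),
and that \( r_n=1 \) in this case. She also found that \( r_2\ge(1+\sqrt2)/2 \).
She posed the problem of estimating \( r_n \) and made the following conjectures.

\begin{conj}\label{conj:small}\cite[Open Problem~6.1]{Vish}
  The sequence \( (r_n)_{n\ge1} \) is bounded.
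\end{conj}

\begin{conj}\label{conj:gap}\cite[Open Problem~6.3]{Vish}
  There is a constant \( d<2 \) such that, for every \( n \) and every
  \( P\in U_n \) with only real zeros, any two consecutive zeros of \( P \) are at
  distance at most \( d \).
\end{conj}

Our main result determines the order of growth of \( r_n \). In particular,
Conjecture~\ref{conj:small} is false. All logarithms in this paper are natural.

\begin{thm}\label{thm:main}
  For all sufficiently large even integers \( n \), we have
  \[
    \frac{1}{100}\log n\le r_n\le 2\log n+6 .
  \]
  The upper bound holds for all \( n\ge2 \).
\end{thm}

Conjecture~\ref{conj:gap} fails as well, even if \( d \) is allowed to be any
constant.

\begin{thm}\label{thm:gap}
  There is a constant \( c>0 \) such that, for all sufficiently large \( n \),
  some \( P\in U_n \) with only real zeros has two consecutive zeros at distance
  at least \( c\sqrt n \).
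\end{thm}

The constants in Theorem~\ref{thm:main} are not optimized, and we do not know
whether \( \sqrt n \) is the correct order in Theorem~\ref{thm:gap}.

\medskip

Vishnyakova also considered the set
\[
  \MM_n=\{t\in\RR : (z+t)^n\in U_n\},
\]
which is equal to \( [0,1] \) for odd \( n \). The first assertion of the next
theorem is \cite[Conjecture~5.8]{Vish}. The second answers her question about the
limit of \( c_n \).

\begin{thm}\label{thm:powers}
  For even \( n\ge2 \) we have \( \MM_n=[-c_n,1+c_n] \), where
  \( 0<c_2\le c_4\le\cdots\le 1-1/\sqrt2 \). Moreover,
  \[
    c_n=1-\left(1+4^{-1/n}\right)^{-1/2}+O\left((3/4)^n\right),
  \]
  so that \( c_n\to 1-1/\sqrt2 \).
\end{thm}

The starting point of the proofs is the reciprocity theorem for rational
generating functions. It shows that for \( P\in U_n \) the sequence
\( \log|P(k)| \) is concave for \( k\ge0 \) and also for \( k\le-1 \), and that it
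grows in both directions. The doubly infinite sequence therefore has a corner at
the origin. If \( P \) has no zeros in a large disk, this corner has to be
interpolated by a very smooth function. We show that this can be done, but only
when the degree is exponential in the radius of the disk.

Section~\ref{sec:prelim} collects the basic facts that we need.
Section~\ref{sec:upper} gives the upper bound in Theorem~\ref{thm:main}. In
Section~\ref{sec:criterion} we establish a general criterion for \( P\in U_n \)
(Theorem~\ref{thm:criterion}) in terms of the values of \( P \) at positive and
negative integers. We use it in Section~\ref{sec:counter} to obtain the lower
bound in Theorem~\ref{thm:main} and to prove Theorem~\ref{thm:gap}.
Section~\ref{sec:powers} contains the proof of Theorem~\ref{thm:powers}.

\section{Preliminaries}
\label{sec:prelim}

In this section we fix notation and recall some standard properties of the
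polynomials in \( U_n \). We regard \( G_P \) as a rational function. It depends
linearly on \( P \), it vanishes at infinity, and it satisfies
\( G_{zP}(x)=xG_P'(x) \).

\begin{defn}
  For a real polynomial \( P \) of degree \( n \), we define
  \[
    P^*(z)=(-1)^nP(-1-z).
  \]
  If \( P(k)>0 \) for all integers \( k\ge0 \), we also define, for \( k\ge1 \),
  \[
    q_k(P)=\frac{P(k)^2}{P(k-1)P(k+1)}, \qquad
    \rho_k(P)=\log\frac{P(k)}{P(k-1)}.
  \]
\end{defn}

The reciprocity theorem \cite[Proposition~4.2.3]{EC1} states that
\( \sum_{k\ge1}P(-k)x^k=-G_P(1/x) \) as rational functions. In our notation,
\begin{equation}\label{eq:recip}
  G_{P^*}(x)=(-1)^{n+1}x^{-1}G_P(1/x), \qquad h_{P^*}(x)=x^nh_P(1/x).
\end{equation}
Thus the constant term of \( h_P \) is \( P(0) \) and the coefficient of
\( x^n \) in \( h_P \) is \( P^*(0) \). The first part of the following lemma is
\cite[Statement~2.1]{Vish}.

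\begin{lem}\label{lem:basic}
  Let \( P\in U_n \). Then \( P^*\in U_n \). If moreover \( P(0)\ne0 \), then for
  all \( k\ge0 \) we have
  \[
    P(k)>0, \qquad \frac{P(k+1)}{P(k)}\ge\frac{n+k+1}{k+1}, \qquad q_{k+1}(P)\ge1.
  \]
\end{lem}
\begin{proof}
  The first statement follows from \eqref{eq:recip}. If
  \( h_P(x)=\sum_i h_ix^i \), then
  \( P(k)=\sum_{i\le k}h_i\binom{n+k-i}{n} \) with \( h_i\ge0 \) and \( h_0>0 \).
  Increasing \( k \) by one multiplies the \( i \)th term by
  \( (n+k+1-i)/(k+1-i)\ge(n+k+1)/(k+1) \). This gives the first two inequalities.
  The third is the nonnegativity of a \( 2\times2 \) minor.
\end{proof}

For entire generating functions the next inequality is due to Nguyen and
Vishnyakova; see \cite[Lemma~3.1]{KV}. Their proof also works in the presence of a
pole.

\begin{lem}\label{lem:NV}
  If \( P\in U_n \) and \( P(0)\ne0 \), then \( q_1(P)\ge4-3/q_2(P) \).
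\end{lem}
\begin{proof}
  Write \( h_P(x)=P(0)\prod_i(1+\alpha_ix) \) with \( \alpha_i>0 \), and let
  \( b_k=P(k)/P(0) \). Expanding the logarithm of \eqref{eq:G}, we get
  \begin{align*}
    b_1&=\textstyle\sum_i\alpha_i+(n+1),\\
    b_1^2-2b_2&=\textstyle\sum_i\alpha_i^2-(n+1),\\
    b_1^3-3b_1b_2+3b_3&=\textstyle\sum_i\alpha_i^3+(n+1).
  \end{align*}
  By the Cauchy--Schwarz inequality, the product of the first and third quantities
  is at least the square of the second. This simplifies to
  \( b_1^2b_2+3b_1b_3\ge4b_2^2 \), and dividing by \( b_2^2 \) gives the lemma.
\end{proof}

The last lemma of this section is the dominant term argument of Hutchinson
\cite{Hutch}.

\begin{lem}\label{lem:sign}
  Let \( P \) be a real polynomial such that \( P(j)>0 \) for all \( j\ge0 \) and
  \( q_j(P)>1 \) for all \( j\ge1 \). If \( q_k(P)\ge4 \) and
  \( y=(\rho_k(P)+\rho_{k+1}(P))/2 \), then
  \[
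    (-1)^kG_P(-e^{-y})>0.
  \]
\end{lem}
\begin{proof}
  The numbers \( \rho_j(P) \) decrease strictly to \( 0 \). Hence \( y>0 \) and
  \( G_P(-e^{-y})=\sum_{j\ge0}(-1)^jb_j \), where \( b_j=P(j)e^{-jy} \). The
  \( b_j \) increase strictly for \( j\le k \) and decrease strictly for
  \( j\ge k \). Estimating the two alternating sums on either side of \( b_k \),
  we find that \( (-1)^kG_P(-e^{-y})>b_k-b_{k-1}-b_{k+1} \). The right-hand side
  is nonnegative because \( b_{k\pm1}=b_k/\sqrt{q_k(P)} \).
\end{proof}

\section{Reciprocity and the existence of a small zero}
\label{sec:upper}

In this section we prove the upper bound in Theorem~\ref{thm:main}. We compare a
smooth average of the second differences of \( \log|P(k)| \) with its restriction
to a residue class modulo \( 3 \) that avoids the corner.

\begin{thm}\label{thm:upper}
  Let \( n\ge2 \) and \( P\in U_n \). Then \( P \) has a zero \( z \) with
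  \( |z|<2\lceil\log n\rceil+4 \).
\end{thm}
\begin{proof}
  Let \( m=\lceil\log n\rceil \), so that \( 1\le m\le n-1 \). Suppose that every
  zero of \( P \) has modulus at least \( 2m+4 \). Then \( u(x)=\log|P(x)| \) is
  smooth on \( [-m-2,m+2] \). Using \( j!\le e\,j^{j+1/2}e^{-j} \) with
  \( j=m+2 \), we have on this interval
  \begin{equation}\label{eq:deriv}
    |u^{(m+2)}(x)|\le\frac{n\,(m+1)!}{(m+2)^{m+2}}
    \le\frac{n\,e^{-m-1}}{\sqrt{m+2}}\le\frac{1}{e\sqrt3}.
  \end{equation}

  Since \( P(0)P(-1)\ne0 \), Lemma~\ref{lem:basic} applies to both \( P \) and
  \( P^* \). Let \( g(k)=u(k+1)-2u(k)+u(k-1) \). Then
  \begin{equation}\label{eq:gneg}
    g(k)\le0 \qquad\mbox{for all integers } k\notin\{-1,0\},
  \end{equation}
  and for \( 0\le a\le m \) we have
  \begin{equation}\label{eq:gsum}
    \sum_{k=-1-a}^{a}g(k)
    =\log\frac{P(a+1)}{P(a)}+\log\frac{P^*(a+1)}{P^*(a)}\ge2\log2.
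  \end{equation}

  Define weights \( \omega_k \) by
  \[
    W(x)=\frac{1+x^{-1}}{2}\left(\frac{x^{-1}+1+x}{3}\right)^m
    =\sum_{k=-m-1}^{m}\omega_kx^k.
  \]
  A convolution of nonnegative symmetric unimodal sequences is symmetric and
  unimodal. Thus \( \omega_k=\omega_{-1-k} \) and
  \( \omega_0\ge\omega_1\ge\dots\ge\omega_{m+1}=0 \). The weights sum to \( 1 \),
  so \( \omega_0\ge1/(2m+2) \). Let \( \xi=e^{2\pi i/3} \) and
  \[
    S_0=\sum_k\omega_kg(k), \qquad S_1=\sum_k\omega_k\xi^kg(k).
  \]
  By \eqref{eq:gsum},
  \[
    S_0=\sum_{a=0}^m(\omega_a-\omega_{a+1})\sum_{k=-1-a}^{a}g(k)\ge\frac{\log2}{m+1}.
  \]
  By \eqref{eq:gneg},
  \[
    S_0+2\Re(\xi^{-1}S_1)=3\sum_{k\equiv1\ (\mathrm{mod}\ 3)}\omega_kg(k)\le0.
  \]
  It follows that
  \begin{equation}\label{eq:S1}
    |S_1|\ge\frac{\log2}{2(m+1)}.
  \end{equation}

  On the other hand,
  \[
    W(\xi x)=\frac{1+\xi^{-1}x^{-1}}{2}\left(\frac{\xi(x-\xi)}{3x}\right)^m(x-1)^m.
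  \]
  Hence \( S_1 \) is a linear combination of the forward differences
  \( \Delta^mg(j)=\Delta^{m+2}u(j-1) \) for \( -m-1\le j\le0 \), and the absolute
  values of the coefficients sum to at most \( (2/3)^m \). Each of these
  differences is a value of \( u^{(m+2)} \) on \( [-m-2,m+1] \). Therefore
  \eqref{eq:deriv} and \eqref{eq:S1} give
  \[
    (m+1)\left(\frac23\right)^m\ge\frac{e\sqrt3\,\log2}{2}>\frac32.
  \]
  This is impossible, since the left-hand side is at most \( 4/3 \) for every
  integer \( m\ge1 \).
\end{proof}

\section{A general criterion for total positivity}
\label{sec:criterion}

In this section we prove a partial converse of Lemma~\ref{lem:basic}. If the zeros
of \( P \) are small compared with its degree, then strong log-concavity of the
initial values of \( P \) and \( P^* \) is enough to guarantee \( P\in U_n \).

\begin{thm}\label{thm:criterion}
  There are constants \( \epsilon>0 \) and \( n_0 \) with the following property.
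  Let \( n\ge n_0 \) and let
  \[
    P(z)=C\prod_{j=1}^n\left(z+\tfrac12-\zeta_j\right), \qquad C>0,
  \]
  be a real polynomial satisfying the conditions below.
  \begin{enumerate}
  \item We have \( \max_j|\zeta_j|\le\epsilon\sqrt n \),
    \( \sum_j|\zeta_j|^2\le\epsilon n^{3/2} \), and \( |\sum_j\zeta_j|\le n \).
  \item For all integers \( k\ge0 \), both \( P(k) \) and \( P^*(k) \) are positive.
  \item For \( 1\le k\le\sqrt n/2 \), both \( q_k(P) \) and \( q_k(P^*) \) are at
    least \( 4 \).
  \end{enumerate}
  Then \( h_P \) has \( n \) distinct negative zeros, and \( P\in U_n \).
\end{thm}

We will find \( n \) sign changes of the function
\[
  \Phi_P(y)=e^{-y/2}G_P(-e^{-y}), \qquad y\in\RR.
\]
By \eqref{eq:recip}, it satisfies
\begin{equation}\label{eq:Phi*}
  \Phi_{P^*}(y)=(-1)^n\Phi_P(-y).
\end{equation}
Lemma~\ref{lem:sign} will supply about \( \sqrt n/2 \) sign changes at each end of
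the real line. The others come from an integral of Lindel\"of type
\cite{Lindelof}. They follow the same cotangent law as the zeros of the Eulerian
polynomials, whose asymptotics were studied by Sobolev \cite{Sobolev}.

We first choose \( \epsilon \). By Laplace's method there is a constant
\( \delta>0 \) such that, for large \( n \),
\begin{equation}\label{eq:gamma}
  \int_{[0,\infty)\setminus[0.93n,\,1.1n]}v^ne^{-v}\,dv\le n!\,e^{-\delta n}.
\end{equation}
We take \( \epsilon=\min(1/100,\delta/6) \). For the rest of this section \( P \)
satisfies conditions (1)--(3), we normalize \( C=1 \), and \( n \) is sufficiently
large. All estimates are uniform in \( P \). Let
\[
  \mu=\frac1n\sum_{j=1}^n\zeta_j\in[-1,1], \qquad E(u)=\prod_{j=1}^n(1-\zeta_ju),
\]
so that \( P(w-\frac12)=w^nE(1/w) \). Passing from \( P \) to \( P^* \) changes
the sign of each \( \zeta_j \) and preserves the three conditions.

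\begin{lem}\label{lem:ell}
  On the disk \( |u|\le6/\sqrt n \) there is a holomorphic branch \( \ell \) of
  \( \log E \), real on the real axis, such that
  \[
    |\ell'(u)+n\mu|\le12\epsilon n, \qquad |\ell(u)|\le12\sqrt n, \qquad
    |\Im\ell(u)+n\mu\Im u|\le12\epsilon n|\Im u|.
  \]
\end{lem}
\begin{proof}
  On this disk \( |\zeta_ju|\le1/2 \), so we can take the branch with
  \( \ell(0)=0 \). We have
  \[
    \ell'(u)+n\mu=-\sum_{j=1}^n\frac{\zeta_j^2u}{1-\zeta_ju},
  \]
  and the first inequality follows from condition (1). Integrating it from \( 0 \)
  to \( u \) gives the second, and integrating it from \( \Re u \) to \( u \)
  gives the third.
\end{proof}

\begin{lem}\label{lem:integral}
  For \( y\in\RR \), let \( \sigma=\pi+iy \) and
  \( \kappa(v)=1/(1+e^{-2\pi v/\sigma}) \). Then
  \[
    \Phi_P(y)=2\Re\left(i^n\sigma^{-n-1}I(y)\right), \qquad
    I(y)=\int_0^\infty v^nE\left(\frac{y-i\pi}{v}\right)\kappa(v)e^{-v}\,dv.
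  \]
\end{lem}
\begin{proof}
  For every real polynomial \( Q \) we have
  \[
    \Phi_Q(y)=\Re\int_0^\infty
    \frac{Q(-\frac12+i\tau)\,e^{-iy\tau}}{\cosh\pi\tau}\,d\tau.
  \]
  Indeed, for \( Q=1 \) both sides are equal to \( 1/(2\cosh(y/2)) \), and
  multiplication of \( Q \) by \( z+\frac12 \) acts on both sides as \( -d/dy \).

  For \( Q=P \) the integrand is
  \( 2P(-\frac12+i\tau)e^{-\sigma\tau}/(1+e^{-2\pi\tau}) \). It is holomorphic for
  \( \Re\tau>0 \) and near \( 0 \). It decays exponentially in the closed sector
  between the positive real axis and the ray \( \tau=v/\sigma \), \( v\ge0 \).
  Moving the path of integration to this ray gives the formula.
\end{proof}

\begin{lem}\label{lem:positive}
  If \( |y|\le2.1\sqrt n \), then \( \Re\left(e^{-i\pi\mu}I(y)\right)>0 \).
\end{lem}
\begin{proof}
  We have \( |\sigma|^2\le5n \). Let \( V=[0.9n,1.1n] \).

  First suppose \( v\in V \). Then \( u=(y-i\pi)/v \) lies in the disk of
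  Lemma~\ref{lem:ell}, and \( \Im u=-\pi/v \). Since \( |n/v-1|\le1/9 \), we
  obtain
  \[
    |\Im\ell(u)-\pi\mu|\le\frac\pi9+42\epsilon<0.8, \qquad |E(u)|\ge e^{-12\sqrt n}.
  \]
  Also \( |e^{-2\pi v/\sigma}|=\exp(-2\pi^2v/|\sigma|^2)<0.03 \), so
  \( |\arg\kappa(v)|<0.04 \) and \( |\kappa(v)|\ge1/2 \). Thus on \( V \) the
  argument of the integrand differs from \( \pi\mu \) by less than \( 1 \). By
  \eqref{eq:gamma} we have \( \int_Vv^ne^{-v}dv\ge n!/2 \). The contribution of
  \( V \) to \( \Re(e^{-i\pi\mu}I(y)) \) is therefore at least
  \begin{equation}\label{eq:mainpart}
    \tfrac18\,n!\,e^{-12\sqrt n}.
  \end{equation}

  Next we show that \( \kappa(v)=O(\sqrt n) \) for all \( v\ge0 \). Let
  \( \tau=v/\sigma \). If \( |\tau|\le1/4 \), then \( \Re e^{-2\pi\tau}\ge0 \) and
  \( |\kappa(v)|\le1 \). Otherwise
  \( \Re\tau=\pi|\tau|/|\sigma|\ge\pi/(4\sqrt{5n}) \), and the bound follows from
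  \( |1+e^{-2\pi\tau}|\ge1-e^{-2\pi\Re\tau} \).

  Finally, for all \( v>0 \),
  \[
    \left|v^nE\left(\frac{y-i\pi}{v}\right)\right|
    =\prod_{j=1}^n|v-\zeta_j(y-i\pi)|\le(v+3\epsilon n)^n.
  \]
  If \( v\notin V \), then \( v+3\epsilon n\notin[0.93n,1.1n] \). By
  \eqref{eq:gamma}, the integral over the complement of \( V \) is
  \( O(\sqrt n\,e^{3\epsilon n}\,n!\,e^{-\delta n})=O(\sqrt n\,n!\,e^{-\delta n/2}) \).
  For large \( n \) this is smaller than \eqref{eq:mainpart}.
\end{proof}

It remains to join the three ranges of \( y \) without losing a sign change.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
  It suffices to find \( y_0>y_1>\dots>y_n \) such that
  \begin{equation}\label{eq:alternate}
    (-1)^k\Phi_P(y_k)>0
  \end{equation}
  for all \( k \). Then \( h_P \) has \( n \) distinct negative zeros, and its
  coefficients are positive because \( h_P(0)=P(0)>0 \). Let
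  \( K=\flr{\sqrt n/2} \).

  For \( K\le k\le n-K \), define
  \[
    \beta_k=\frac{\pi(k+\frac12-\mu)}{n+1}, \qquad y_k=\pi\cot\beta_k.
  \]
  These \( y_k \) are decreasing, and
  \( |y_k|\le(n+1)/(K-\frac12)\le2.1\sqrt n \). The argument of
  \( \sigma=\pi+iy_k \) is \( \pi/2-\beta_k \). Hence \( i^n\sigma^{-n-1} \) has
  argument \( (n+1)\beta_k-\pi/2=\pi k-\pi\mu \). Lemmas~\ref{lem:integral}
  and~\ref{lem:positive} now give \eqref{eq:alternate} in this range.

  We turn to \( 0\le k<K \). For an integer \( a>\sqrt n/2 \) we have
  \( \Re\,(a+\frac12-\zeta_j)^2>1/2 \) for all \( j \), and so
  \[
    \frac1{q_a(P)}=\prod_{j=1}^n\left|1-\frac1{(a+\frac12-\zeta_j)^2}\right|<1.
  \]
  Together with conditions (2) and (3), this allows us to use
  Lemma~\ref{lem:sign}. We obtain \eqref{eq:alternate} for the decreasing numbers
  \[
    y_k=\frac{\rho_k(P)+\rho_{k+1}(P)}{2}, \qquad 1\le k\le K-1.
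  \]
  For \( y_0 \) we can take any sufficiently large number, because
  \( G_P(0)>0 \).

  We must check that \( y_{K-1}>y_K \). By Lemma~\ref{lem:ell} and
  \( n/K^2=4+o(1) \),
  \begin{align*}
    y_{K-1}>\rho_K(P)
    &=n\log\frac{K+\frac12}{K-\frac12}
      +\ell\left(\frac1{K+\frac12}\right)-\ell\left(\frac1{K-\frac12}\right)\\
    &\ge\frac nK+\frac{n(\mu-12\epsilon)}{K^2-\frac14}
      =\frac nK+4\mu-48\epsilon+o(1).
  \end{align*}
  On the other hand,
  \[
    y_K\le\frac{n+1}{K+\frac12-\mu}=\frac nK+4\mu-2+o(1).
  \]
  Since \( 48\epsilon<2 \), we get \( y_{K-1}>y_K \).

  Finally, let \( y_0^*>\dots>y_K^* \) be the corresponding numbers for \( P^* \).
  Since \( \mu \) is replaced by \( -\mu \), we have \( y_K^*=-y_{n-K} \). Define
  \( y_k=-y^*_{n-k} \) for \( n-K<k\le n \). Then \( y_{n-K}>\dots>y_n \), and
  \eqref{eq:alternate} holds in this range by \eqref{eq:Phi*}.
\end{proof}

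\section{Counterexamples to two conjectures of Vishnyakova}
\label{sec:counter}

In this section we deduce Theorems~\ref{thm:main} and~\ref{thm:gap} from
Theorem~\ref{thm:criterion}. We use the variable \( w=z+\frac12 \) and write
\( w_k=k+\frac12 \). We start with Theorem~\ref{thm:gap}, for which a simple
product suffices.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
  Let \( b=\flr{\epsilon\sqrt n} \) and \( P(z)=w^{n-4}(w^2-b^2)^2 \). Then
  \( P^*=P \), and conditions (1) and (2) of Theorem~\ref{thm:criterion} hold for
  large \( n \). Since \( w_k-b \) is half an odd integer, we have
  \( |1-(w_k-b)^{-2}|\le3 \). We also have \( |1-(w_k+b)^{-2}|\le1 \). Thus, for
  \( 1\le k\le\sqrt n/2 \),
  \[
    q_k(P)\ge\frac19\left(1-w_k^{-2}\right)^{-(n-4)}\ge\frac{e^{4-o(1)}}{9}>4.
  \]
  Hence \( P\in U_n \). Its zeros are real, and the consecutive zeros
  \( -\frac12 \) and \( b-\frac12 \) are at distance \( b \).
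\end{proof}

The construction for Theorem~\ref{thm:main} has two ingredients. The first is a
polynomial \( F \) that has no zeros near the origin and takes strongly
log-concave values at the first few points \( w_k \). The second is a polynomial
\( p_0 \) that is negligible near the origin and dominates \( F \) far from it. We
correct the values in between by moving some zeros of \( p_0 \) slightly.

Let \( n \) be a sufficiently large even integer, and set
\[
  R=\flr{\frac{\log n}{96}}, \quad J=4R, \quad D=\flr{\frac n{4J}}, \quad
  M=\flr{n^{1/5}}, \quad N=n-2M.
\]
Define
\[
  \Omega(w)=\prod_{k=0}^{M-1}(w^2-w_k^2), \qquad p_0(w)=(2R)^{-n}w^N\Omega(w).
\]
The values that we will prescribe are
\[
  t_k=\exp(\lambda k-k^2), \qquad 0\le k\le M,
\]
where \( \lambda \) is determined by \( t_M=p_0(w_M) \). Since
\( 1\le\Omega(w_M)\le w_M^{2M} \), we have
\begin{equation}\label{eq:lambda}
  \lambda M-M^2\le n\log\frac{w_M}{2R}, \qquad
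  \lambda=\left(\frac15+o(1)\right)\frac{n\log n}{M}.
\end{equation}

\begin{lem}\label{lem:F}
  There is an even real polynomial \( F \) of degree at most \( n/2 \) such that
  \( F(w_k)=t_k \) for \( 0\le k\le J \), and
  \begin{align}
    \label{eq:Flow} |F(w)|&\ge2^{-n/4} &&\mbox{for } |w|\le J,\\
    \label{eq:Fup} |F(w)|&\le2^{-n/2}\left(\frac{|w|}{2R}\right)^n &&\mbox{for } |w|\ge J.
  \end{align}
\end{lem}
\begin{proof}
  Let
  \[
    f(w)=1+\sum_{k=0}^J\left(t_k^{1/D}-1\right)L_k(w), \qquad
    L_k(w)=\prod_{\substack{0\le j\le J\\ j\ne k}}\frac{w^2-w_j^2}{w_k^2-w_j^2}.
  \]
  Then \( f \) is even, \( \deg f\le2J \), and \( f(w_k)=t_k^{1/D} \) for
  \( 0\le k\le J \).

  Since \( w_k^2-w_j^2=(k-j)(k+j+1) \), the denominator of \( L_k \) has absolute
  value at least \( k!\,(J-k)!\,J!\ge2^{-J}(J/e)^{2J} \). For \( |w|\le J \) its
  numerator has absolute value at most \( (3J^2)^J \). Hence
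  \[
    |L_k(w)|\le(6e^2)^J\le e^{4J}\le n^{1/6} \qquad\mbox{for } |w|\le J.
  \]
  By \eqref{eq:lambda}, we have
  \( 0\le(\log t_k)/D\le\lambda J/D=O((\log n)^3/M) \) for \( 0\le k\le J \). It
  follows that \( f(w)-1=O((\log n)^4n^{1/6-1/5}) \) on the disk \( |w|\le J \),
  and in particular \( 1/2\le|f(w)|\le2 \) there. The maximum principle, applied
  to \( f(w)/w^{2J} \), gives \( |f(w)|\le2(|w|/J)^{2J} \) for \( |w|\ge J \).

  Now take \( F=f^D \). We have \( 2JD\le n/2 \) and \( D\le n/4 \), which give
  the degree bound and \eqref{eq:Flow}. For \( |w|\ge J \) we get
  \( |F(w)|\le2^D(|w|/J)^n=2^{D-n}(|w|/2R)^n \), which gives \eqref{eq:Fup}.
\end{proof}

For \( J<k<M \), define
\[
  \gamma_k=\frac{(2R)^n\,(t_k-F(w_k))}{w_k^N\,\Omega_k}, \qquad
  \Omega_k=\prod_{\substack{0\le j<M\\ j\ne k}}(w_k^2-w_j^2).
\]

\begin{lem}\label{lem:gamma}
  We have \( \sum_{J<k<M}|\gamma_k|=o(1) \).
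\end{lem}
\begin{proof}
  The function \( \psi(k)=n\log(w_k/2R)-\lambda k \) is concave. By
  \eqref{eq:lambda}, we have \( \psi(J)\ge n\log2-\lambda J\ge n/2 \) and
  \( \psi(M)\ge-M^2 \). Thus, for \( J<k<M \),
  \[
    \psi(k)\ge\frac n{2M}-M^2\ge\frac n{3M}.
  \]
  Since \( t_k\le e^{\lambda k} \), this and \eqref{eq:Fup} imply
  \[
    |t_k-F(w_k)|\le2e^{-n/(3M)}\left(\frac{w_k}{2R}\right)^n.
  \]
  The number \( \Omega_k \) is a nonzero integer, so
  \( |\gamma_k|\le2e^{-n/(3M)}M^{2M} \). The lemma follows because
  \( M\le n^{1/5} \).
\end{proof}

Our counterexample is the polynomial
\begin{equation}\label{eq:p}
  p(w)=F(w)+p_0(w)\left(1+\sum_{J<k<M}\frac{\gamma_k}{w^2-w_k^2}\right).
\end{equation}
It is even and real, and its leading term is \( (2R)^{-n}w^n \).

\begin{lem}\label{lem:p}
  The following statements hold, with uniform error terms.
  \begin{enumerate}
  \item We have \( p(w_k)=t_k \) for \( 0\le k<M \).
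  \item We have \( p(w)=(1+o(1))F(w) \) for \( |w|\le R \).
  \item We have \( p(w)=(1+o(1))p_0(w) \) for \( |w|\ge w_M \).
  \end{enumerate}
  In particular, every zero of \( p \) satisfies \( R<|w|<w_M \).
\end{lem}
\begin{proof}
  The second summand of \eqref{eq:p} vanishes at \( w_k \) for \( 0\le k\le J \),
  and it takes the value \( t_k-F(w_k) \) there for \( J<k<M \). This proves (1).

  If \( |w|\le R \) or \( |w|\ge w_M \), then \( |w^2-w_k^2|\ge1 \) for
  \( J<k<M \). By Lemma~\ref{lem:gamma}, the factor in parentheses in \eqref{eq:p}
  is \( 1+o(1) \) in both regions. For \( |w|\le R \) we have
  \( |p_0(w)|\le2^{-n}(2M^2)^M \), and comparison with \eqref{eq:Flow} gives (2).
  For \( |w|\ge w_M \) we have
  \[
    |p_0(w)|\ge\left(\frac{|w|}{2R}\right)^n\prod_{k=0}^{M-1}\left(1-\frac{w_k^2}{w_M^2}\right)
    \ge\left(\frac{|w|}{2R}\right)^nw_M^{-2M},
  \]
  and comparison with \eqref{eq:Fup} gives (3). The last statement holds because
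  \( F \) and \( p_0 \) do not vanish in the respective regions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The upper bound follows from Theorem~\ref{thm:upper}. For the lower bound let
  \( P(z)=p(z+\frac12) \). By Lemma~\ref{lem:p}, every zero of \( P \) has modulus
  greater than \( R-\frac12 \), which is at least \( (\log n)/100 \) for large
  \( n \). It remains to verify the conditions of Theorem~\ref{thm:criterion}.

  The numbers \( \zeta_j \) are the zeros of \( p \). Their sum is zero and each
  is \( O(n^{1/5}) \), so condition (1) holds. We have \( P^*=P \), and condition
  (2) follows from Lemma~\ref{lem:p}. For condition (3) we consider three cases.

  If \( 1\le k<M \), then \( q_k(P)=(1+o(1))e^2 \). Indeed, \( P(j)=t_j \) for
  \( j<M \) and \( P(M)=(1+o(1))t_M \).

  Suppose \( k=M \). Since \( \Omega(w_{M+1})/\Omega(w_M)=2M+1 \), we have
  \[
    \frac{P(M)}{P(M-1)}=(1+o(1))e^{\lambda-2M+1}, \qquad
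    \frac{P(M+1)}{P(M)}\le(1+o(1))(2M+1)e^{n/M}.
  \]
  By \eqref{eq:lambda}, the quotient \( q_M(P) \) tends to infinity.

  Suppose \( M<k\le\sqrt n/2 \). Each linear factor of \( \Omega \) is positive
  and log-concave on \( [w_M,\infty) \). Hence
  \[
    q_k(P)\ge(1+o(1))\left(1-w_k^{-2}\right)^{-N}\ge e^{4-o(1)}.
  \]

  In all cases \( q_k(P)\ge4 \) for large \( n \). Therefore \( P\in U_n \).
\end{proof}

\begin{remark}
  The parity of \( n \) is essential. For \( P\in U_n \), both \( P(0) \) and
  \( (-1)^nP(-1) \) are nonnegative, whereas the polynomial \( F \) has the same
  sign at \( \frac12 \) and \( -\frac12 \).
\end{remark}

\section{Application to powers of a linear polynomial}
\label{sec:powers}

In this section we prove Theorem~\ref{thm:powers}. Throughout, \( n\ge2 \) is even
and
\[
  P_{j,s}(z)=(z-s)^j, \qquad q(s)=\frac{(1-s)^2}{s(2-s)}.
\]
Brenti's theorem gives \( [0,1]\subseteq\MM_n \), and Lemma~\ref{lem:basic} shows
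that \( \MM_n \) is invariant under \( t\mapsto1-t \). Thus we only need to decide
for which \( s>0 \) we have \( P_{n,s}\in U_n \). We begin with a necessary
condition.

\begin{lem}\label{lem:necessary}
  If \( s>0 \) and \( P_{n,s}\in U_n \), then \( s\le1-1/\sqrt2 \) and
  \[
    q(s)^n\ge4\left(1-(3/4)^{n+1}\right)\ge4^{n/(n+2)}.
  \]
\end{lem}
\begin{proof}
  By Lemma~\ref{lem:basic}, for every integer \( k\ge1 \) we have \( k\ne s \) and
  \( |1-(k-s)^{-2}|\le1 \). This means that \( |k-s|\ge1/\sqrt2 \) for all
  \( k\ge1 \), which forces \( s\le1-1/\sqrt2 \).

  Since \( q_1(P_{n,s})=q(s)^n \) and \( q_2(P_{n,s})\ge(4/3)^n \), the first
  displayed inequality follows from Lemma~\ref{lem:NV}. For the second we use
  \( (3/4)^{n+1}\le2/(n+2) \), together with \( 1-2x\ge16^{-x} \) for
  \( 0\le x\le1/4 \).
\end{proof}

\begin{lem}\label{lem:interval}
  If \( 0<s_1<s_2 \) and \( P_{n,s_2}\in U_n \), then \( P_{n,s_1}\in U_n \).
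\end{lem}
\begin{proof}
  By Lemma~\ref{lem:necessary} we have \( s_2<1 \). For \( 0<s<1 \) and
  \( \tau\in\RR \), define
  \[
    g(\tau)=G_{P_{n,s}}(-e^\tau), \qquad v_j(\tau)=e^{-s\tau}G_{zP_{j,s}}(-e^\tau).
  \]
  With primes denoting derivatives in \( \tau \), we have
  \begin{equation}\label{eq:gv}
    v_j'=v_{j+1}, \qquad g'=e^{s\tau}v_n, \qquad
    \frac{\partial}{\partial s}\left(s^{-n}g\right)=-ns^{-n-1}e^{s\tau}v_{n-1}.
  \end{equation}

  The function \( v_0(\tau)=-e^{(1-s)\tau}/(1+e^\tau)^2 \) and all its derivatives
  vanish at \( \pm\infty \). By Rolle's theorem, \( v_j \) has at least \( j \)
  distinct zeros. It has at most \( j \) zeros counted with multiplicity, because
  \( h_{zP_{j,s}} \) has degree at most \( j+1 \) and vanishes at \( 0 \). Hence
  \( v_n \) has exactly \( n \) zeros \( \tau_1<\dots<\tau_n \). They are simple,
  so they depend smoothly on \( s \), and they are separated by the \( n-1 \)
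  simple zeros of \( v_{n-1} \). Since \( v_{n-1}<0 \) near \( -\infty \), the
  sign of \( v_{n-1}(\tau_i) \) is \( (-1)^i \). By \eqref{eq:gv} and
  \( g'(\tau_i)=0 \), each of the functions
  \[
    m_i(s)=(-1)^is^{-n}g(\tau_i), \qquad 1\le i\le n,
  \]
  is strictly decreasing on \( (0,1) \).

  For \( s=s_2 \), the polynomial \( h_{P_{n,s}} \) has degree \( n \) and a
  nonzero constant term. Thus \( g \) has real zeros \( a_1\le\dots\le a_n \),
  listed with multiplicity. As \( g(+\infty)=0 \), Rolle's theorem gives
  \( a_1\le\tau_1\le a_2\le\dots\le a_n<\tau_n \). As \( g(-\infty)=s^n>0 \), we
  get \( m_i(s_2)\ge0 \) for all \( i \). Therefore \( m_i(s_1)>0 \) for all
  \( i \). For \( s=s_1 \) the function \( g \) then has \( n \) sign changes, and
  \( P_{n,s_1}\in U_n \).
\end{proof}

\begin{lem}\label{lem:monotone}
  If \( s>0 \) and \( P_{n,s}\in U_n \), then \( P_{n+2,s}\in U_{n+2} \).
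\end{lem}
\begin{proof}
  Let \( \phi_j(\tau)=e^{-s\tau}G_{P_{j,s}}(-e^\tau) \). Then
  \( \phi_j'=\phi_{j+1} \) and \( \phi_j(+\infty)=0 \). Define \( \tau_0 \) by
  \( e^{\tau_0}=(s/(2-s))^{(n+2)/2} \).

  By Lemma~\ref{lem:necessary} we have \( s<1 \) and \( q(s)^{n+2}\ge4 \). Applying
  Lemma~\ref{lem:sign} to \( P_{n+2,s} \) with \( k=1 \), we get
  \( \phi_{n+2}(\tau_0)<0 \). Since \( \phi_{n+2}>0 \) near \( -\infty \), it has a
  zero smaller than \( \tau_0 \).

  From \( q(s)\ge1 \) we get \( e^{\tau_0}\le((1-s)/(2-s))^{n+2} \). Hence for
  \( \tau\le\tau_0 \) the terms of the alternating sum in
  \[
    e^{s\tau}\phi_{n+1}(\tau)=-s^{n+1}-\sum_{k\ge1}(-1)^{k-1}(k-s)^{n+1}e^{k\tau}
  \]
  decrease in absolute value, and \( \phi_{n+1}(\tau)<0 \). So all zeros of
  \( \phi_{n+1} \) are larger than \( \tau_0 \).

  We now count zeros with multiplicity. The function \( \phi_n \) has \( n \)
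  zeros. By Rolle's theorem \( \phi_{n+1} \) has at least \( n \) zeros, and then
  \( \phi_{n+2} \) has at least \( n \) zeros larger than \( \tau_0 \). Thus
  \( h_{P_{n+2,s}} \) has at least \( n+1 \) negative zeros. This real polynomial
  has degree \( n+2 \), constant term \( s^{n+2} \), and leading coefficient
  \( (1+s)^{n+2} \). Its remaining zero is therefore negative as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
  The set \( \MM_n \) is closed, being defined by the nonnegativity of minors. By
  Lemmas~\ref{lem:necessary} and~\ref{lem:interval} we have
  \( \MM_n=[-c_n,1+c_n] \) with \( 0\le c_n\le1-1/\sqrt2 \), and
  Lemma~\ref{lem:monotone} gives \( c_n\le c_{n+2} \). From
  \[
    h_{P_{2,s}}(x)=s^2+(1-2s-2s^2)x+(1+s)^2x^2
  \]
  we find \( c_2=(\sqrt2-1)/2>0 \), in agreement with \cite[Example~5.3]{Vish}.

  The function \( q \) is decreasing on \( (0,1) \), and its inverse is
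  \( x\mapsto1-(1+1/x)^{-1/2} \). Let \( s=1-(1+4^{-1/n})^{-1/2} \), so that
  \( q(s)^n=4 \) and \( 0<s<1/2 \). We apply Theorem~\ref{thm:criterion} to
  \( P=P_{n,s} \), for which \( \zeta_j=s+\frac12 \) and
  \( P^*(z)=(z+1+s)^n \). Conditions (1) and (2) hold for large \( n \). We have
  \( q_1(P)=4 \), and every other quotient in condition (3) is at least
  \( \exp(n/(k+2)^2)\ge e^{4-o(1)} \). Hence \( s\le c_n \) for large \( n \).
  Combining this with Lemma~\ref{lem:necessary}, we obtain
  \[
    4\left(1-(3/4)^{n+1}\right)\le q(c_n)^n\le4.
  \]
  Since the inverse of \( q \) is Lipschitz near \( 1 \), it follows that
  \( c_n=s+O((3/4)^n) \).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AESW}
M.~Aissen, A.~Edrei, I.~J. Schoenberg, and A.~Whitney,
\emph{On the generating functions of totally positive sequences},
Proc. Nat. Acad. Sci. U.S.A. \textbf{37} (1951), 303--307.

\bibitem{BS}
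M.~Beck and A.~Stapledon,
\emph{On the log-concavity of Hilbert series of Veronese subrings and Ehrhart series},
Math. Z. \textbf{264} (2010), 195--207.

\bibitem{BFJ}
P.~Br\"and\'en, L.~Ferroni, and K.~Jochemko,
\emph{Preservation of inequalities under Hadamard products}, preprint, 2024.

\bibitem{Brenti}
F.~Brenti,
\emph{Unimodal, log-concave and P\'olya frequency sequences in combinatorics},
Mem. Amer. Math. Soc. \textbf{81} (1989), no.~413.

\bibitem{BW}
F.~Brenti and V.~Welker,
\emph{The Veronese construction for formal power series and graded algebras},
Adv. in Appl. Math. \textbf{42} (2009), 545--556.

\bibitem{Hutch}
J.~I. Hutchinson,
\emph{On a remarkable class of entire functions},
Trans. Amer. Math. Soc. \textbf{25} (1923), 325--332.

\bibitem{KV}
O.~Katkova and A.~Vishnyakova,
\emph{Convolution operators preserving the set of totally positive sequences},
arXiv:2512.06468.

\bibitem{Lindelof}
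E.~Lindel\"of,
\emph{Le calcul des r\'esidus et ses applications \`a la th\'eorie des fonctions},
Gauthier-Villars, Paris, 1905.

\bibitem{Sobolev}
S.~L. Sobolev,
\emph{On the roots of Euler polynomials},
Dokl. Akad. Nauk SSSR \textbf{235} (1977).

\bibitem{EC1}
R.~P. Stanley,
\emph{Enumerative Combinatorics, Volume 1}, second edition,
Cambridge University Press, 2012.

\bibitem{Vish}
A.~Vishnyakova,
\emph{Polynomials interpolated totally positive sequences},
arXiv:2607.06207.

\bibitem{Wagner}
D.~G. Wagner,
\emph{Total positivity of Hadamard products},
J. Math. Anal. Appl. \textbf{163} (1992), 459--483.

\end{thebibliography}

\end{document}
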